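# The Standard Model with a Massless Hypercharge from Rigid D6-branes

Claude

*Autonomous unpublished manuscript*

## Abstract

We present two supersymmetric three-family models on the $T^6/(\mathbb Z_2\times\mathbb Z_2')$ orientifold in which every D6-brane is rigid and the hypercharge is massless. The first is a Minkowski vacuum without fluxes whose entire gauge algebra is that of $SU(3)_C\times SU(2)_L\times U(1)_Y$. It has no hidden sector, no adjoint matter, no chiral exotics and no fractionally charged color singlets, and QCD is asymptotically free. The second uses the AdS flux background of Chen, Li, Mayes and Nanopoulos and has $g_3^2=g_2^2=\frac53g_Y^2$ at tree level. This removes the conflict between a massless hypercharge and unification that they encountered. Both models contain vector-like matter. The first is not unified, and the second has a hidden sector.

## I. Introduction

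A realistic string vacuum needs three chiral families and a massless hypercharge boson. It should also be free of light adjoint scalars, which spoil the running of the gauge couplings. In intersecting D-brane models these scalars describe brane positions and Wilson lines, and they disappear when the branes wrap rigid cycles. The simplest orientifold with such cycles is $T^6/(\mathbb Z_2\times\mathbb Z_2')$ [2,3].

Model building on this background has concentrated on the Pati-Salam group. Four-family models were given in [2,4]. Three-family models were constructed by Förste and Zavala [5] and, more recently and also with fluxes, by Mansha, Sabir, Li and Wang [6]. These three-family models rely on a field-theoretic Higgs mechanism to reach the Standard Model (SM), and they contain semi-rigid or non-rigid hidden branes.

Chen, Li, Mayes and Nanopoulos [1] sought the SM group directly, by displacing rigid Pati-Salam stacks in an AdS flux vacuum. They found that the twisted Green-Schwarz couplings then give the hypercharge a mass. Adding further $U(1)$'s to the hypercharge kept it massless, but changed its normalization from $5/3$ to $20/9$.

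Other backgrounds meet some of these requirements. The $\mathbb Z_2\times\mathbb Z_6$ orientifold has MSSM-like models with a rigid color stack [7,8], accompanied by hidden sectors. Among Gepner orientifolds there are 22 models whose open strings give only the SM group, but they have 18 further vector bosons from the closed strings [9]. F-theory provides many vacua with the SM chiral spectrum [10], although without a world-sheet description.

In this paper we keep the hypercharge massless by sharing it among many single rigid branes, whose twisted charges cancel through identities among the roots of $D_4$. This gives two models.

* **Model I** needs no fluxes. Its open and closed strings together give only the SM gauge algebra, with three net families and no adjoint matter. We know of no earlier orientifold vacuum with this combination of properties.
* **Model II** keeps the closed-string background and the color and weak wrapping numbers of the Pati-Salam model of [1]. Its hypercharge is massless and canonically normalized.

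Section II collects the model building rules. Section III explains why displacement fails and gives a criterion for three families. The models are constructed and checked in Sections IV and V.

## II. Rigid Branes on $T^6/(\mathbb Z_2\times\mathbb Z_2')$

We use the rules of [2] (see also [5,6,7]) for rectangular tori. As in [1], the $\Omega R$ plane is the only exotic O6-plane. In formulas with three torus indices, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

### A. Twisted Charges as Root Vectors

A rigid brane $x$ has coprime wrapping numbers $(n^i,m^i)$. On each torus it passes through two of the four fixed points, and a discrete Wilson line gives these a relative sign. We record this by a vector $t^i\in\mathbb Z^4$ with entries $\pm1$ at the two points and zero elsewhere. Such vectors are the roots of $D_4$.

The twisted charges in the sector that fixes the $i$th torus are the components of $t^j\otimes t^k$. This parametrization solves the sign conditions of [2]. Reversing all three $t^i$ gives the same brane. The orientifold image $x'$ has $m^i\to-m^i$ and the same $t^i$.

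Order the fixed points as $(0,0),(0,\frac12),(\frac12,0),(\frac12,\frac12)$ and define

$$
p=(1,0,0,1),\quad A_{1,2}=(1,0,\pm1,0),\quad A_{3,4}=(0,\pm1,0,1),\quad B_r=p-A_r .
$$

A one-cycle with $(n,m)=$ (odd, even) has $t=\pm A_r$, and one with (even, odd) has $t=\pm B_r$. For (odd, odd) we will only need $t=\pm p$. The checks below rest on the identities

$$
\begin{gathered}
A_r\cdot A_s=B_r\cdot B_s=2\delta_{rs},\qquad A_r\cdot B_s=1-2\delta_{rs},\qquad p\cdot A_r=p\cdot B_r=1,\\
\textstyle\sum_rA_r=\sum_rB_r=2p .
\end{gathered}\tag{1}
$$

### B. Supersymmetry and the Massless Spectrum

Let $\chi_i$ be the ratio of the radii of the $i$th torus. A brane preserves the supersymmetry of the O6-planes when

$$
V_x=\prod_i(n^i+\mathrm i\,m^i\chi_i)\tag{2}
$$

is real and positive. In that case

$$
V_x=X^0+\sum_iX^i\chi_j\chi_k,\qquad X^0=n^1n^2n^3,\qquad X^i=-n^im^jm^k .
$$

The tree-level coupling of a unitary stack obeys $1/g_x^2\propto V_x$.

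For two branes $x,w$ put $I_i=n_x^im_w^i-m_x^in_w^i$ and $s_i=t_x^i\cdot t_w^i$. The intersection numbers are

$$
\begin{aligned}
I_{xw}&=\Pi_x\circ\Pi_w=\tfrac14\,(I_1I_2I_3+I_1s_2s_3+s_1I_2s_3+s_1s_2I_3),\\
I_{xO}&=\Pi_x\circ\Pi_{O6}=2\Big(m^1m^2m^3+\sum_im^in^jn^k\Big).
\end{aligned}\tag{3}
$$

The net multiplicities are $I_{xw}$ for $(N_x,\overline N_w)$ and $I_{xw'}$ for $(N_x,N_w)$. For the antisymmetric and symmetric tensors they are $\frac12(I_{xx'}+I_{xO})$ and $\frac12(I_{xx'}-I_{xO})$. There are no adjoint chiral multiplets.

We also need the non-chiral states [2,7]. On a torus with $I_i\ne0$, the intersection modes split into $|I_i\pm s_i|/2$ modes of either parity. The orbifold projection then gives four cases.

1. If $I_i=s_i=0$ on some torus, the branes are separated there or have different Wilson lines, and all strings between them are massive.
2. If no $I_i$ vanishes, there are exactly $|I_{xw}|$ massless multiplets.
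3. If only $I_i$ vanishes and $s_i\neq0$, the two chiralities occur $|(I_j\pm s_j)(I_k\pm s_k)|/4$ times. When $|I_j|=1$ or $|I_k|=1$, one of these numbers is zero.
4. Coincident branes with different twisted charges give one vector-like pair. For a stack along an ordinary O6-plane and its own image, this pair is antisymmetric.

### C. Tadpoles and K-theory

The RR tadpoles cancel when

$$
\sum_xN_xX^0_x=-16+\lambda,\qquad \sum_xN_xX^i_x=16+\frac{\lambda}{\chi_j\chi_k},\qquad \sum_xN_x\,n_x^i\,t_x^j\otimes t_x^k=0 .\tag{4}
$$

Without fluxes $\lambda=0$. In the supersymmetric AdS vacua of [1,11], $\lambda=-\frac12(mh_0+3aq)$ in the notation of [1].

In homology, Eq. (4) reads

$$
\sum_xN_x(\Pi_x+\Pi_x')=4\Pi_{O6}+\Pi_{\rm flux}.\tag{5}
$$

Here $\Pi_x\circ\Pi_{\rm flux}\propto\lambda\,{\rm Im}\,V_x$, which vanishes for supersymmetric branes. Its vanishing is also the Freed-Witten condition [11].

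We impose the K-theory constraints in their usual probe form [2,12]. The sum $\sum_xN_x\,\Pi_x\circ\Pi_{\rm probe}$ must be even for every $\Omega R$-invariant cycle carrying a $USp(2)$ probe.

### D. The Green-Schwarz Couplings

Let $Q_x$ generate the $U(1)$ of the stack $x$. The combination $\sum_xy_xQ_x$ is massless precisely when $\sum_xz_x(\Pi_x-\Pi_x')=0$, where $z_x=N_xy_x$. In components,

$$
\sum_xz_x\,m^1_xm^2_xm^3_x=\sum_xz_x\,m^i_xn^j_xn^k_x=0,\qquad \sum_xz_x\,m^i_x\,t^j_x\otimes t^k_x=0 .\tag{6}
$$

In both of our models, the values of $t^3$ that occur on the unitary stacks are linearly independent. For these stacks, the twisted conditions with $i=1,2$ in Eqs. (4) and (6) therefore become vector equations, one for each value of $t^3$.

## III. Model Building

### A. Why Displacement Is Not Enough

In [1], the $U(4)$ stack has $(|m^1|,|m^2|,|m^3|)=(1,1,2)$ and the $U(2)_R$ stack has $(2,1,1)$. Split each into two stacks with arbitrary positions and Wilson lines. The hypercharge has $z=\pm\frac12$ on the two parts of each.

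Let $\Delta_4^{jk}$ and $\Delta_R^{jk}$ be the differences of $t^j\otimes t^k$ between the two parts. Eq. (6) requires

$$
\Delta_4^{23}=\pm2\Delta_R^{23},\qquad \Delta_R^{12}=\pm2\Delta_4^{12}.
$$

Parallel one-cycles have equal, opposite or orthogonal roots, so each $\Delta$ has squared norm $0$, $8$ or $16$. No two nonzero values differ by a factor of four. All four differences therefore vanish, and the stacks are not split at all.

Thus no choice of fixed points or Wilson lines can repair the four-stack hypercharge of [1]. We must instead bring in branes with other wrapping numbers.

### B. A Criterion for Three Families

We use the hypercharge embedding of [13], with an arbitrary number of $U(1)$ branes as in [14]. There is a color stack $a$ with $(N,y)=(3,\frac16)$, a weak stack $b$ with $(N,y)=(2,0)$, and a set of single branes with $y=\pm\frac12$. Any hidden stacks have $y=0$ and even $N$. Define

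$$
\Gamma=\sum_{y_x=1/2}\Pi_x+\sum_{y_x=-1/2}\Pi_x' .
$$

The hypercharge is massless exactly when $\Pi_a+\Gamma$ is $\Omega R$-invariant.

Suppose that the branes are supersymmetric, that the tadpoles cancel, that the hypercharge is massless, and that

$$
I_{aa'}=I_{aO},\qquad I_{ab}+I_{ab'}=3,\qquad \Pi_a\circ(\Gamma+\Gamma')=I_{aa'}-6 .\tag{7}
$$

*Then the K-theory constraints hold, and the spectrum that is chiral under the SM group consists of exactly three families.*

To prove this, note that two invariant classes have zero intersection. Hence

$$
\Gamma\circ Z=-\Pi_a\circ Z\quad\text{for every invariant class } Z .\tag{8}
$$

The K-theory sum equals $(\Pi_a+\Gamma)\circ\Pi_{\rm probe}$ modulo two, and so it is even. The representations are counted as follows.

* The first two conditions in Eq. (7) give no net color sextets and three net quark doublets.
* Eq. (8) gives $\Gamma\circ(\Pi_b+\Pi_b')=-3$, which means three net lepton doublets.
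* From $\Gamma-\Gamma'=\Pi_a'-\Pi_a$ and Eq. (7), we get $\Pi_a\circ\Gamma'=-3$ and $\Pi_a\circ\Gamma=I_{aa'}-3$. The first gives three $U^c$. The second, with the $I_{aa'}$ antisymmetric tensors, gives three net $D^c$.
* The net number of singlets with $Y=1$ is $\frac12\Gamma\circ(\Gamma+\Gamma'-\Pi_{O6})$. By Eqs. (7) and (8) this equals three.
* Let $\Xi$ be the hidden part of the left side of Eq. (5). Intersecting Eq. (5) with $\Pi_a$ gives $\Pi_a\circ\Xi=0$, and Eq. (8) then gives $\Gamma\circ\Xi=0$. So there are no net states $(3,1)_{1/6}$ or $(1,1)_{1/2}$.

All other SM representations that can occur are self-conjugate.

## IV. A Minkowski Vacuum with Only the Standard Model Gauge Group

Model I has $\lambda=0$ and is shown in Table I. Placing the color stack along an O6-plane follows [2,5].

**Table I.** D6-branes of Model I and their intersection numbers with the color and weak stacks. A blank entry for the wrapping numbers repeats the one above.

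| $x$ | $N$ | $(n^i,m^i)$ | $(t^1,t^2,t^3)$ | $y$ | $I_{ax},I_{ax'}$ | $I_{bx},I_{bx'}$ |
|---|---|---|---|---|---|---|
| $a$ | 3 | $(1,0)(0,1)(0,-1)$ | $(-A_2,B_1,B_1)$ | $1/6$ | $0,0$ | $-3,0$ |
| $b$ | 2 | $(1,1)(1,1)(-4,-1)$ | $(p,p,B_1)$ | $0$ | $3,0$ | $0,-20$ |
| $c_1$ | 1 | | $(p,-p,B_2)$ | $1/2$ | $0,-2$ | $0,0$ |
| $c_2$ | 1 | | $(-p,p,B_2)$ | $-1/2$ | $0,-2$ | $0,0$ |
| $d_1$ | 1 | $(2,1)(1,1)(0,-1)$ | $(B_1,-p,B_1)$ | $1/2$ | $0,1$ | $-1,-2$ |
| $d_2$ | 1 | $(1,1)(2,1)(0,-1)$ | $(-p,-B_1,B_1)$ | $-1/2$ | $-2,0$ | $3,-4$ |
| $e_1$ | 1 | $(1,0)(0,1)(0,-1)$ | $(-A_3,-B_1,B_1)$ | $1/2$ | $0,0$ | $0,-1$ |
| $e_2$ | 1 | | $(-A_4,-B_1,B_1)$ | $1/2$ | $0,0$ | $0,-1$ |
| $e_3$ | 1 | | $(-A_1,-B_1,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |
| $e_4$ | 1 | | $(-A_2,-B_2,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |
| $e_5$ | 1 | | $(-A_3,B_1,B_2)$ | $1/2$ | $0,0$ | $-2,0$ |
| $e_6$ | 1 | | $(-A_4,B_2,B_2)$ | $1/2$ | $0,0$ | $-2,0$ |
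| $f_1$ | 1 | $(0,1)(1,0)(0,-1)$ | $(-B_1,A_1,B_1)$ | $1/2$ | $-1,0$ | $-1,0$ |
| $f_2$ | 1 | | $(-B_1,-A_1,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |
| $f_3$ | 1 | | $(-B_1,-A_2,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |
| $f_4$ | 1 | | $(B_1,A_3,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |
| $f_5$ | 1 | | $(B_1,A_4,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |
| $f_6$ | 1 | | $(B_2,A_1,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |
| $f_7$ | 1 | | $(-B_2,A_2,B_2)$ | $1/2$ | $0,0$ | $-2,0$ |
| $f_8$ | 1 | | $(-B_4,A_1,B_2)$ | $1/2$ | $0,0$ | $-2,0$ |
| $f_9$ | 1 | | $(B_4,A_2,B_2)$ | $1/2$ | $0,0$ | $0,-2$ |

### A. Supersymmetry and Tadpoles

The stacks $a$, $e_r$ and $f_r$ are supersymmetric for all $\chi_i$. Eq. (2) holds for the others when

$$
\chi_1\chi_2=2,\qquad \chi_3=4(\chi_1+\chi_2),
$$

for example at $(\chi_1,\chi_2,\chi_3)=(1,2,12)$.

Only the four branes in $b,c_1,c_2$ carry $X^0$ or $X^3$, and they give $-16$ and $16$. The other bulk charges are

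$$
\textstyle\sum NX^1=3+4+2+1+6=16,\qquad \sum NX^2=4+1+2+9=16 .
$$

The twisted tadpoles are

$$
\begin{aligned}
t^3=B_1:\quad&\textstyle\sum Nn^1t^2=3B_1+2p-2p-B_1-2B_1=0,\\
&\textstyle\sum Nn^2t^1=2p+B_1-2p-B_1=0,\\
t^3=B_2:\quad&\textstyle\sum Nn^1t^2=-p+p-B_1-B_2+B_1+B_2=0,\\
&\textstyle\sum Nn^2t^1=p-p-2B_1+2B_1+B_2-B_2-B_4+B_4=0,
\end{aligned}
$$

together with $\sum Nn^3\,t^1\otimes t^2=-4(2-1-1)\,p\otimes p=0$. All of Eq. (4) is satisfied.

### B. The Hypercharge

For the hypercharge, $2z_x=\pm1$ on every stack except $b$. The bulk terms in Eq. (6) cancel between $c_1$ and $c_2$ and between $d_1$ and $d_2$. They vanish for the other stacks. By Eq. (1), the vector conditions are

$$
\begin{aligned}
t^3=B_1:\quad&\textstyle\sum2z\,m^1t^2=-p+B_1+A_1=0,\\
&\textstyle\sum2z\,m^2t^1=B_1+p-A_2-A_3-A_4=0,\\
t^3=B_2:\quad&\textstyle\sum2z\,m^1t^2=-2p+\sum_rA_r=0,\\
&\textstyle\sum2z\,m^2t^1=2p-\sum_rA_r=0 .
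\end{aligned}
$$

Since $m^3=-1$ throughout, the last condition is $\sum2z\,t^1\otimes t^2=0$. The terms from $c_1$ and $c_2$ cancel. The others are

$$
\begin{aligned}
a,e_1,e_2:&\quad (p+B_1-2A_2)\otimes B_1,\\
d_1,d_2,f_1:&\quad -B_1\otimes(p+A_1)-p\otimes B_1,\\
e_3,\dots,e_6:&\quad (B_3-B_1)\otimes B_1+(B_4-B_2)\otimes B_2,\\
f_2,\dots,f_9:&\quad 2B_1\otimes p+(B_2-B_4)\otimes(B_2-B_1).
\end{aligned}
$$

Their sum is $(B_1-B_2+B_3+B_4-2A_2)\otimes B_1$, which vanishes by Eq. (1). The hypercharge is therefore massless.

No other $U(1)$ survives. Take any solution of Eq. (6), and subtract a multiple of the hypercharge so that $z_{d_1}=0$.

1. The bulk conditions give $z_b+z_{c_1}+z_{c_2}=0$ and $z_{d_2}=0$.
2. At $t^3=B_1$, the first vector condition becomes $z_bp+z_{f_1}A_1=0$, so $z_b=z_{f_1}=0$. The second then gives $z_a=z_{e_1}=z_{e_2}=0$.
3. At $t^3=B_2$, the second vector condition gives $z_{e_3}=\dots=z_{e_6}=z_{c_1}$.
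4. Expand the first factor of the tensor condition in the basis $B_r$. The coefficient of $B_3$ is $z_{c_1}B_1$, so $z_{c_1}=0$.
5. The eight tensors of $f_2,\dots,f_9$ are linearly independent, so their coefficients vanish too.

Closed-string vector multiplets come from the $R$-even $(1,1)$-forms. Here $h^{1,1}=3$ and all three forms are odd, so there are none. Up to discrete factors, the full four-dimensional gauge group is

$$
SU(3)_C\times SU(2)_L\times U(1)_Y .
$$

### C. The Spectrum

Eq. (3) and Table I give $I_{aa'}=I_{aO}=0$, $I_{ab}+I_{ab'}=3$ and $\Pi_a\circ(\Gamma+\Gamma')=-6$. So Eq. (7) holds, the K-theory constraints are met, and there are three net families with no chiral exotics.

We can also list all massless states with non-Abelian charge. Whenever case 3 of Section II B applies to $a$ or $b$, one of the other two intersection numbers is $\pm1$. The only additional vector-like pair is thus the antisymmetric pair in the $aa'$ sector. Since $I_{bb'}=I_{bO}=-20$, the $bb'$ sector contains only neutral singlets. The result is Table II.

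**Table II.** All massless chiral multiplets of Model I with color or weak charge. The other open-string chiral multiplets are singlets with $Y=0,\pm1$, and the net number with $Y=1$ is three.

| Sector | Multiplets |
|---|---|
| $ab$ | $3\times(3,2)_{1/6}$ |
| $ac_1'$, $ad_2$ | $4\times(\bar3,1)_{-2/3}$ |
| $ad_1'$ | $(3,1)_{2/3}$ |
| $ac_2'$, $af_1$ | $3\times(\bar3,1)_{1/3}$ |
| $aa'$ | $(\bar3,1)_{1/3}+(3,1)_{-1/3}$ |
| $b$ with the single branes and their images | $20\times(1,2)_{-1/2}+17\times(1,2)_{1/2}$ |

The colored matter is that of the MSSM plus two vector-like pairs of triplets. The one-loop QCD coefficient is $-9+\frac{16}2=-1$, so QCD is asymptotically free.

The electric charge $T_3+Y$ of a string endpoint is $\pm\frac12$ on every stack except $a$, where it is $\frac12-\frac13$. Consequently every color-singlet state, massless or massive, has integer charge.

Rigid branes can regain a position modulus by joining a coincident brane with different twisted charges [2,5]. That cannot happen here without breaking the SM group:

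* The only coincident stacks are $c_1$ and $c_2$, and the pair between them has $Y=\pm1$.
* The pair between $a$ and its image is colored.
* The branes $e_r$ and $f_r$ also coincide with their images, but the antisymmetric tensor of $U(1)$ is empty.

Finally, the sectors $ab$, $ad_2$ and $bd_2$ carry the charges $(a,\bar b)$, $(\bar a,d_2)$ and $(b,\bar d_2)$. A cubic top Yukawa coupling $QU^cH_u$ is therefore allowed by all the massive $U(1)$'s. They forbid cubic down-type Yukawa couplings.

## V. An AdS Vacuum with Unified Gauge Couplings

The couplings of Model I do not unify, because $V_b=V_a+\chi_1\chi_3+4$. To obtain unification we return to the closed-string background of the Pati-Salam model of [1]. After a permutation of the tori, it has

$$
\lambda=32,\qquad \chi_1=\chi_2=1/\sqrt2,\qquad \chi_3=\sqrt2 .
$$

As in [1,11], the fluxes enter through Eq. (4) and the Freed-Witten condition, and the open-string rules are those of the orbifold. The statements of this section hold in that approximation.

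### A. The Brane Configuration

Model II is shown in Table III. Every stack satisfies Eq. (2), and no two stacks coincide.

**Table III.** D6-branes of Model II. The index $r$ runs over $2,3,4$, and $\alpha,\beta,\gamma$ run independently over $1,2$. The stacks $h$ are hidden.

| $x$ | $N$ | $(n^i,m^i)$ | $(t^1,t^2,t^3)$ | $y$ |
|---|---|---|---|---|
| $a$ | 3 | $(1,2)(1,1)(0,-1)$ | $(A_1,p,B_1)$ | $1/6$ |
| $b$ | 2 | $(1,1)(1,2)(0,-1)$ | $(-p,-A_2,B_1)$ | $0$ |
| $c$ | 1 | $(1,1)(1,2)(0,-1)$ | $(p,A_1,B_1)$ | $-1/2$ |
| $e_r$ | 1 | $(1,0)(0,1)(0,-1)$ | $(A_r,B_r,B_1)$ | $1/2$ |
| $f_r$ | 1 | $(0,1)(1,0)(0,-1)$ | $(B_r,-A_r,B_1)$ | $1/2$ |
| $h_1$ | 4, 2, 2 | $(1,0)(0,1)(0,-1)$ | $(A_1,-B_r,B_1)$ | $0$ |
| $h_2$ | 2 each | $(0,1)(1,0)(0,-1)$ | $(B_1,A_1,B_1)$, $(-B_r,A_1,B_1)$ | $0$ |
| $h_3$ | 14 each | $(1,0)(0,1)(0,-1)$ | $(A_1,B_1,B_2)$, $(A_2,-B_1,B_2)$ | $0$ |
| $h_4$ | 14 each | $(0,1)(1,0)(0,-1)$ | $(B_1,A_1,B_2)$, $(-B_1,A_2,B_2)$ | $0$ |
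| $h_5$ | 40 each | $(0,1)(0,-1)(1,0)$ | $(B_1,B_1,A_1)$, $(B_1,-B_1,A_3)$ | $0$ |
| $h_6$ | 2 each | $(1,0)(1,0)(1,0)$ | $((-1)^\beta A_\alpha,(-1)^\gamma A_\beta,(-1)^\alpha A_\gamma)$ | $0$ |

The bulk charges are

$$
\textstyle\sum N(X^0,X^1,X^2,X^3)=(16,\;12+8+28,\;12+8+28,\;80)=(16,48,48,80),
$$

as Eq. (4) requires. The visible stacks have twisted tadpoles

$$
\begin{aligned}
\textstyle\sum Nn^1t^2&=4p+2A_1-2A_2=4B_2+2B_3+2B_4,\\
\textstyle\sum Nn^2t^1&=4A_1=2(-B_1+B_2+B_3+B_4).
\end{aligned}
$$

These are cancelled by $h_1$ and $h_2$ respectively. The twisted tadpoles of $h_3$, $h_4$ and $h_5$ cancel within each pair. For $h_6$, each tensor $t^j\otimes t^k$ changes sign with the one index that does not label its roots, so its sum vanishes.

For the hypercharge, the bulk terms in Eq. (6) cancel between $a$ and $c$. The twisted terms are

$$
\begin{aligned}
\textstyle\sum2z\,m^1t^2&=\textstyle2p-\sum_{s=1}^4A_s=0,\\
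\textstyle\sum2z\,m^2t^1&=\textstyle\sum_{s=1}^4A_s-2p=0,\\
\textstyle\sum2z\,t^1\otimes t^2&=\textstyle\sum_{s=1}^4(A_s\otimes p-p\otimes A_s)=0 .
\end{aligned}
$$

The last line uses $A_r\otimes B_r-B_r\otimes A_r=A_r\otimes p-p\otimes A_r$. The hypercharge is massless, and it involves no hidden stack.

It is again the only massless $U(1)$. The stacks $h_6$ are $\Omega R$-invariant and carry no $U(1)$. The vector conditions at $t^3=B_2,A_1,A_3$ remove $h_3$, $h_4$ and $h_5$. Subtract a multiple of the hypercharge so that $z_a=0$.

1. The bulk conditions give $z_b=-z_c\equiv\zeta$.
2. The vector conditions give $z_{e_r}=2\zeta$, $z_{f_2}=-\zeta$ and $z_{f_3}=z_{f_4}=0$.
3. Contracting the tensor condition with $A_3\otimes A_3$ gives $-4\zeta=0$.
4. What remains is $A_1\otimes G=D\otimes A_1$, where $G$ comes from $h_1$ and $D$ from $h_2$. The vector $G$ lies in the span of $B_2,B_3,B_4$, while $A_1$ does not. Hence $G=D=0$, and all coefficients vanish.

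The gauge group is

$$
SU(3)_C\times SU(2)_L\times U(1)_Y\times\big[SU(4)\times SU(2)^6\times SU(14)^4\times SU(40)^2\times USp(4)^8\big].
$$

Eq. (3) gives $I_{aa'}=I_{aO}=-6$ and

$$
(I_{ax},I_{ax'})=(0,3),\ (0,-3),\ (-1,-1),\ (-1,0)\qquad\text{for }x=b,\ c,\ e_r,\ f_r .
$$

Thus $\Pi_a\circ(\Gamma+\Gamma')=-3-6-3=-12$, and Eq. (7) holds. The model satisfies the K-theory constraints and has three net families with no SM-chiral exotics. As in [1], there are states charged under both the visible and hidden groups. They are vector-like under the SM group, though not always under the hidden one.

### B. Gauge Coupling Unification

Write $w_1=\chi_2\chi_3$ and $w_2=\chi_1\chi_3$. The volumes are

$$
V_a=w_1+2w_2,\qquad V_b=V_c=2w_1+w_2,\qquad V_{e_r}=w_1,\qquad V_{f_r}=w_2 .
$$

The hypercharge coupling is $1/g_Y^2=\sum_x2N_xy_x^2/g_x^2$. In common units this is

$$
\frac1{g_Y^2}=\frac16(w_1+2w_2)+\frac12(5w_1+4w_2)=\frac{2}{3g_3^2}+\frac1{g_2^2}.
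$$

This is the Pati-Salam-like relation of [15], and here it holds for all $w_1,w_2$. The fluxes fix $w_1=w_2=1$, so $V_a=V_b$ and

$$
g_3^2=g_2^2=\tfrac53\,g_Y^2,\qquad \sin^2\theta_W=\tfrac38
$$

at tree level. The shift $\Delta=5/9$ found in [1] is absent.

The fluxes are essential for these wrapping numbers. A supersymmetric brane at angle $\theta_3$ on the third torus has $X^0+X^3\chi_1\chi_2=V\cos^2\theta_3\ge0$. For $\lambda=0$, Eq. (4) would then force $\chi_1\chi_2\ge1$, whereas the color stack needs $\chi_1\chi_2=\frac12$.

## VI. Conclusion

Rigid D6-branes on $T^6/(\mathbb Z_2\times\mathbb Z_2')$ can carry the three-family Standard Model directly, with a massless hypercharge and no Pati-Salam stage. Model I does so in an exactly solvable Minkowski background, with no other gauge bosons, no adjoint matter and no fractional charges. Model II shows that in the AdS background of [1], a massless hypercharge is compatible with exact tree-level unification.

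Neither model is fully realistic, and we have not found a single model that has the advantages of both. Both contain vector-like matter whose masses we have not computed. In Model I this matter makes the electroweak couplings grow rapidly unless most of it becomes heavy. Model I also has unstabilized closed-string moduli and neutral fields at brane intersections, and it lacks cubic down-type Yukawa couplings. The natural next step is to determine whether singlet expectation values or E2-brane instantons can supply the missing masses and couplings.
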